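\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\partial}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pf}{\operatorname{Pf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{degree*}{Theorem on the Degree}
\newtheorem*{capelli*}{Theorem on Capelli Identities}
\newtheorem*{minors*}{Theorem on Nested Matrices}
\newtheorem*{Pfaffians*}{Theorem on Skew-symmetric Ladders}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Bernstein--Sato polynomials for Capelli tuples and ladder matrices}
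\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the degree of the Bernstein--Sato polynomial of an ideal is at least the order of vanishing of the ideal at any point. It follows that a Capelli-type identity always computes the Bernstein--Sato polynomial exactly. This settles conjectures of Caracciolo--Sokal--Sportiello and of L\H{o}rincz. We use it to extend the formulas of L\H{o}rincz--Raicu--Walther--Weyman for maximal minors and sub-maximal Pfaffians, and the Strong Monodromy Conjecture, to matrices with a ladder of zeros. We also prove the conjecture of these four authors on $\D$-modules generated by Laurent monomials in the maximal minors, in the generality of multiplicity-free tuples.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S=\C[x_1,\cdots,x_N]$, let $\D$ be the Weyl algebra in the same variables, and let $I\subset S$ be the ideal generated by a tuple $f=(f_1,\cdots,f_r)$ of non-zero polynomials. Budur, Musta\c{t}\u{a} and Saito \cite{BMS} attach to $I$ a \defi{Bernstein--Sato polynomial} (or \defi{$b$-function}) $b_I(s)$, the minimal polynomial occurring in a certain functional equation (see Section~\ref{subsec:bfun}). The simplest such equations have the form
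\begin{equation}\label{eq:capelli}
 \sum_{i=1}^r Q_i\cdot\left(f_i\cdot f_1^{s_1}\cdots f_r^{s_r}\right)=P(s_1+\cdots+s_r)\cdot f_1^{s_1}\cdots f_r^{s_r},\qquad Q_i\in\D,
\end{equation}
and we call them \defi{Capelli identities}. Such an identity shows that $b_I(s)$ divides $P(s)$, and the question is then whether a better equation exists.

L\H{o}rincz, Raicu, Walther and Weyman \cite{LRWW} construct a Capelli identity, with a polynomial $P_f(s)$, for every tuple which is \defi{multiplicity-free} for a reductive group. Their main theorems say that it is minimal in two cases:
\begin{equation}\label{eq:LRWW}
 b_I(s)=\prod_{i=m-n+1}^m(s+i),\qquad\text{respectively}\qquad b_I(s)=\prod_{i=0}^{n-1}(s+2i+3),
\end{equation}
for the maximal minors of a generic $m\times n$ matrix, respectively the sub-maximal Pfaffians of a generic skew-symmetric matrix of size $2n+1$. L\H{o}rincz extended the first case to powers of the ideal, and conjectured that $b_I(s)=P_f(s)$, up to a scalar, for all multiplicity-free tuples \cite[Section~1.3]{Lor}. For $r=1$ this follows from work of Gyoja \cite[Cor.~2.5.10]{Gyo}. The same question for Cayley-type identities led Caracciolo, Sokal and Sportiello to conjecture that $\deg b_f\geq\deg f$ for each homogeneous polynomial $f$ \cite[Conj.~9.1]{CSS}. We prove both conjectures, in a form that requires neither a group action nor homogeneity.

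\begin{degree*}[Theorem~\ref{thm:degree}]
If all elements of a non-zero ideal $I$ vanish to order at least $d$ at a common point, then $\deg b_I(s)\geq d$.
\end{degree*}

\begin{capelli*}[Theorem~\ref{thm:minimal} and Corollary~\ref{cor:tuples}]
Suppose that $f_1,\cdots,f_r$ vanish to order at least $d$ at a common point, and that \eqref{eq:capelli} holds with $P\neq 0$ and with operators $Q_i$ of order at most $d$. Then $P(s)$ is a scalar multiple of $b_I(s)$. In particular, $P_f(s)$ is a scalar multiple of $b_I(s)$ for every multiplicity-free tuple $f$.
\end{capelli*}

The bound on the degree is attained for every $d$, as \eqref{eq:LRWW} shows. As a first application, we determine in Theorem~\ref{thm:pencil} the $b$-function of a multiplicity-free tuple attached to a pencil of skew-symmetric matrices. Since no group is required, we can also treat matrices with zero entries, whose symmetry groups are usually not reductive.

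\begin{minors*}[Theorem~\ref{thm:minors}]
Let $m\geq n\geq 1$, and let $R_1,\cdots,R_n\subseteq\{1,\cdots,m\}$ be such that for $i<j$ either $R_i\subseteq R_j$ or $R_i\cap R_j=\emptyset$. Consider the $m\times n$ matrix with independent indeterminates in the positions $(i,j)$ with $i\in R_j$, and zeros elsewhere. If its ideal $I$ of $n\times n$ minors is non-zero, then
\[b_I(s)=\prod_{j=1}^n(s+a_j),\qquad\text{where }a_j=|R_j|-\#\{i<j:R_i\subseteq R_j\}.\]
\end{minors*}

For a ladder with columns of lengths $m_1\leq\cdots\leq m_n$ this reads $b_I(s)=\prod_j(s+m_j-j+1)$. A \defi{skew-symmetric ladder} is a skew-symmetric matrix whose entries above the diagonal are zeros or independent indeterminates, such that an indeterminate in position $(i,j)$, $i<j$, forces one in each position $(i',j')$ with $i\leq i'<j'$ and $j\leq j'$.

\begin{Pfaffians*}[Theorem~\ref{thm:pfaffians}]
Consider a skew-symmetric ladder of size $m$ and rank $2n>0$, whose $i$-th row has $t_i$ indeterminates to the right of the diagonal, and let $c=m-2n$. The ideal $I$ of its $2n\times 2n$ Pfaffians has
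\[b_I(s)=\frac{\prod_{i=1}^{m-n}(s+t_i+c+1-i)}{\prod_{i=1}^c(s+i)}.\]
\end{Pfaffians*}

The formulas \eqref{eq:LRWW} are the cases without zeros. For the ideals in the last two theorems we show that the topological zeta function is $b_I(0)/b_I(s)$, so they satisfy the Strong Monodromy Conjecture.

Our last result strengthens \eqref{eq:LRWW} in another way. For $\alpha\in\Z$, let $F_\alpha$ be the $\D$-module generated by the Laurent monomials of degree $\alpha$ in $f_1,\cdots,f_r$. A strict inclusion $F_{\alpha+1}\subsetneq F_\alpha$ forces $\alpha$ to be a root of $b_I(s)$ \cite[Prop.~3.1]{LRWW}. For maximal minors, \cite[Conj.~4.2]{LRWW} predicts that $F_{-m+1}\subsetneq F_{-m}$, which is left open there for $m>n+1$. In Theorem~\ref{thm:strict} we show that every integer root gives a strict inclusion, for any multiplicity-free tuple containing a highest weight vector.

Our method determines $b_I(s)$ only when its degree equals the order of vanishing. It therefore does not cover non-maximal minors in general (see Oaku's example in \cite[Section~1]{LRWW}), nor arbitrary patterns of zeros.

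\subsection*{Organization}
Section~\ref{sec:prelim} recalls the definition of the $b$-function and introduces Capelli tuples and their Gaussian moments. Section~\ref{sec:degree} contains the bound on the degree and its first consequences. Matrices with zeros are treated in Section~\ref{sec:ladders}, the modules $F_\alpha$ in Section~\ref{sec:strict}, and zeta functions in Section~\ref{sec:SMC}.

\subsection*{Notation and conventions}
We set $X=\C^N$ and $[m]=\{1,\cdots,m\}$. Given a tuple $f$, we write
\begin{itemize}
\item $\ul s=(s_1,\cdots,s_r)$ for independent variables, $s$ for their sum, and $f^{\ul s}=f_1^{s_1}\cdots f_r^{s_r}$;
\item $V_k\subset S$ for the span of the products $f^{\ul a}$ with $\ul a\in\Z^r_{\geq 0}$ and $|\ul a|=a_1+\cdots+a_r=k$.
\end{itemize}
For $g\in S$, the operator $g^*\in\D$ is obtained by conjugating the coefficients of $g$ and replacing $x_i$ by $\p_i$.

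\section{Preliminaries}\label{sec:prelim}

\subsection{The $b$-function of an ideal}\label{subsec:bfun}
For $\hat c\in\Z^r$ let $\hat c_{\ul s}=\prod_{c_i<0}s_i(s_i-1)\cdots(s_i+c_i+1)$. Consider the polynomials $b(s)$ for which there is an equation, with finitely many terms,
\begin{equation}\label{eq:BMS}
 b(s)\cdot f^{\ul s}=\sum_{|\hat c|=1}P_{\hat c}\cdot\hat c_{\ul s}\cdot f^{\ul s+\hat c},\qquad P_{\hat c}\in\D[\ul s].
\end{equation}
They form an ideal of $\C[s]$. By \cite{BMS} this ideal is non-zero, its monic generator $b_I(s)$ depends only on $I$, and the roots of $b_I(s)$ are negative rational numbers. The identity \eqref{eq:capelli} is an equation of this kind in which each $\hat c$ is a standard basis vector.

\subsection{Gaussian integrals}
Let $\bar S=\C[\bar x_1,\cdots,\bar x_N]$. We let $\D$ act on $S\otimes\bar S=\C[x,\bar x]$ through the holomorphic variables, and define
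\[\G(w)=\pi^{-N}\int_X w\cdot e^{-|x|^2}\,dx\qquad\text{for }w\in\C[x,\bar x].\]
Integration by parts gives $\G(\p_iw)=\G(\bar x_iw)$ and $\G(x_iw)=\G(\bar\p_iw)$. It follows that
\begin{equation}\label{eq:parts}
 \G(g^*w)=\G(\bar gw)\quad\text{and}\quad\G(Qw)=\G(Q'w)\qquad\text{for }g\in S,\ Q\in\D,
\end{equation}
where $Q\mapsto Q'$ is the linear map sending $x^{\ul a}\p^{\ul e}$ to $\bar x^{\ul e}\bar\p^{\ul a}$. In particular $g^*$ is adjoint to multiplication by $g$ for the inner product $\G(u\bar v)$ on $S$, so $g\mapsto g^*$ commutes with unitary changes of coordinates.

\subsection{Capelli tuples}
\begin{definition}
A tuple $f$ of non-zero forms of the same degree $d>0$ is a \defi{Capelli tuple} if the operator $D_f=\sum_i f_i^*\cdot f_i$ acts on each $V_k$ by a scalar $P_f(k)$. We then write
\[\kappa=\sum_{i=1}^r f_i\bar f_i\in V_1\otimes\bar S\qquad\text{and}\qquad\mu_k=\G(\kappa^k)>0.\]
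\end{definition}

\begin{lemma}\label{lem:capelli}
If $f$ is a Capelli tuple then $P_f$ is a non-zero polynomial, $D_f\cdot f^{\ul s}=P_f(s)\cdot f^{\ul s}$, and $P_f(k)=\mu_{k+1}/\mu_k$. Moreover,
\begin{equation}\label{eq:moments}
 \G(w\kappa^{k-j})=\frac{\mu_k}{\mu_j}\cdot\G(w)\qquad\text{for }w\in V_j\otimes\bar S\text{ and }k\geq j.
\end{equation}
\end{lemma}

\begin{proof}
We have $D_f\cdot f^{\ul s}=q(\ul s)\cdot f^{\ul s}$ for some $q\in S_{f_1\cdots f_r}[\ul s]$, and $q(\ul a)=P_f(|\ul a|)$ on the Zariski dense set $\Z^r_{\geq 0}$. Hence $P_f(s)=q(s,0,\cdots,0)$ is a polynomial with constant coefficients, and it equals $q(\ul s)$. For $w\in V_j\otimes\bar S$, \eqref{eq:parts} gives
$\G(\kappa w)=\G(D_fw)=P_f(j)\G(w)$. Taking $w=\kappa^j$ shows that $P_f(j)=\mu_{j+1}/\mu_j\neq 0$, and \eqref{eq:moments} follows by iteration.
\end{proof}

Suppose that a connected reductive group $G$ acts linearly on $X$. Following \cite[Def.~3.3]{LRWW}, a tuple $f$ of non-constant polynomials is \defi{multiplicity-free} if for all $k\geq 0$
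\begin{itemize}
\item[(a)] $V_k$ is an irreducible $G$-subrepresentation of $S$, and
\item[(b)] this representation occurs in $S$ only once.
\end{itemize}
In this case $V_1$ is stable under the scaling of $X$, so by Schur's Lemma it consists of forms of a single degree. Choose coordinates in which a maximal compact subgroup $K\subset G$ acts unitarily, and replace $f$ by an orthonormal basis of $V_1$ for a $K$-invariant inner product. Then $D_f$ commutes with $K$, hence with $G$, and (a), (b) imply that it acts on $V_k$ by a scalar. So $f$ is a Capelli tuple. Up to a constant factor, $P_f$ is the polynomial considered in \cite[Section~1.3]{Lor}.

\section{The degree of the $b$-function}\label{sec:degree}

\subsection{A lower bound}
We iterate the functional equation and count the powers of a prime that divide its two sides. The idea of specializing the equation to integers over a finitely generated ring comes from \cite{MTW}, where reduction modulo $p$ is used to produce individual roots.

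\begin{theorem}\label{thm:degree}
If $\mathfrak m\subset S$ is a maximal ideal and $0\neq I\subseteq\mathfrak m^d$, then $\deg b_I(s)\geq d$.
\end{theorem}

\begin{proof}
We may assume that $\mathfrak m$ is the ideal of the origin. Write $b_I(s)=\prod_{i=1}^{\delta}(s+\alpha_i)$ with $\alpha_i\in\mathbb Q_{>0}$, and fix an equation \eqref{eq:BMS} for $b_I$. Let $A\subset\C$ be the ring generated by the $\alpha_i$ and by the coefficients of the $f_i$ and of the $P_{\hat c}$, and let $\D_A$ be the Weyl algebra over $A$. Since $A$ is finitely generated over $\Z$, it has a finite residue field, say of characteristic $p$. Then $p$ is not a unit in $A$, and therefore $A\cap\mathbb Q\subseteq\Z_{(p)}$.

Specialize $\ul s$ to $\ul a\in\Z^r_{\geq 0}$ with $|\ul a|=l$. If $a_i+c_i<0$ for some $i$ then $\hat c_{\ul a}=0$. So $b_I(l)f^{\ul a}$ lies in the $\D_A$-module generated by the products of $l+1$ entries of $f$. By induction on $k$ we obtain
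\begin{equation}\label{eq:iterate}
 B_k:=\prod_{l=0}^{k-1}b_I(l)=\sum_{\ul a\in\Z^r_{\geq0},\ |\ul a|=k}Q_{\ul a}\cdot f^{\ul a}\qquad\text{with }Q_{\ul a}\in\D_A.
\end{equation}
Evaluate \eqref{eq:iterate} at the origin. The value of $\p^{\ul e}f^{\ul a}$ there is $e_1!\cdots e_N!$ times the coefficient of $x^{\ul e}$ in $f^{\ul a}$. This coefficient lies in $A$, and it vanishes unless $|\ul e|\geq dk$. Hence $B_k\in p^{\nu_k}A$, where
\[\nu_k=\min_{|\ul e|\geq dk}v_p(e_1!\cdots e_N!)=\min_{|\ul e|=dk}v_p(e_1!\cdots e_N!)=\frac{dk}{p-1}+O(\log k)\]
by Legendre's formula for the $p$-adic valuation $v_p$ of a factorial. As $B_k$ is rational, we get $v_p(B_k)\geq\nu_k$.

Now write $\alpha_i=u/w$ with positive integers $u,w$ and $p\nmid w$. Among the positive integers $wl+u$, $0\leq l<k$, at most $k/p^j+1$ are divisible by $p^j$, and none is when $p^j>wk+u$. Summing over $j$, and then over $i$, gives
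\[v_p(B_k)\leq\frac{\delta k}{p-1}+O(\log k).\]
Comparing the two estimates as $k\to\infty$ shows that $\delta\geq d$.
\end{proof}

\subsection{Minimality of Capelli identities}
\begin{theorem}\label{thm:minimal}
Suppose that $f_1,\cdots,f_r\in\mathfrak m^d$ for a maximal ideal $\mathfrak m$, and that \eqref{eq:capelli} holds with $P\neq0$ and with all $Q_i$ of order at most $d$. Then $P(s)$ has degree $d$ and is a scalar multiple of $b_I(s)$.
\end{theorem}

\begin{proof}
Each differentiation raises the degree in $\ul s$ by at most one, so $\deg P\leq d$. The polynomial $b_I(s)$ divides $P(s)$, and has degree at least $d$ by Theorem~\ref{thm:degree}.
\end{proof}

\begin{corollary}\label{cor:tuples}
If $I$ is generated by a Capelli tuple $f$, for instance by a multiplicity-free tuple, then up to non-zero scalars
\[b_I(s)=P_f(s)\qquad\text{and}\qquad b_{I^e}(s)=\prod_{j=0}^{e-1}P_f(es+j)\quad\text{for all }e\geq 1.\]
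\end{corollary}

\begin{proof}
The first equality follows from Lemma~\ref{lem:capelli} and Theorem~\ref{thm:minimal}. The ideal $I^e$ is generated by the tuple of all $r^e$ products $f_{i_1}\cdots f_{i_e}$. The associated operator is $\sum f_{i_1}^*\cdots f_{i_e}^*f_{i_e}\cdots f_{i_1}$, and summing successively over $i_e,\cdots,i_1$ shows that it acts on $V_{ek}$ by $P_f(ek+e-1)\cdots P_f(ek)$. So this is again a Capelli tuple, and the first equality applies to it.
\end{proof}

\subsection{Pencils of skew-symmetric matrices}
By Corollary~\ref{cor:tuples} and Lemma~\ref{lem:capelli}, the $b$-function of a multiplicity-free tuple can be read off from its moments $\mu_k$. Here is an example with fractional and multiple roots. Let $A,B$ be generic skew-symmetric matrices of size $2n+1$, and write the vector of signed sub-maximal Pfaffians of $uA+vB$ as $\sum_{i=0}^nu^iv^{n-i}q_i$. Let $f$ be the tuple of maximal minors of the $(2n+1)\times(n+1)$ matrix $(q_0,\cdots,q_n)$.

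\begin{theorem}\label{thm:pencil}
The tuple $f$ is multiplicity-free for $G=\GL_2\times\GL_{2n+1}$, and
\[b_I(s)=\prod_{0\leq i<j\leq n}\left(s+2+\frac ij\right)\left(s+2+\frac{i+1}{j}\right).\]
\end{theorem}

\begin{proof}
Let $E=\C^{n+1}\oplus0$. The pencils for which $E$ is isotropic form a subspace $X'\subset X$, with elements $\left(\begin{smallmatrix}0&M\\-M^t&C\end{smallmatrix}\right)$, where $M$ is a pencil of $(n+1)\times n$ matrices. On $X'$ the $q_i$ lie in $E$. The only non-zero entry of $f$ on $X'$ is, up to sign, the determinant $h_n(M)$ of the matrix of coefficients of the maximal minors of $M$. It has degree $n(n+1)$. We use two consequences of Kronecker's normal form (see also \cite{SK}). First, $\GL_2\times\GL_{n+1}\times\GL_n$ has a dense orbit on the pencils $M$, so its semi-invariants of a given degree are proportional. Second, $G$ has a dense orbit on $X$, containing a point $x_0\in X'$ with $C=0$ and $h_n(M)\neq0$.

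Up to a character, $q_0\wedge\cdots\wedge q_n$ is a non-zero equivariant map to the cone over a Grassmannian, which gives (a). An equivariant map $X\to V_k^*$ is determined by its value at $x_0$. This value is fixed by the matrices $\operatorname{diag}(t\cdot\operatorname{Id}_{n+1},t^{-1}\cdot\operatorname{Id}_n)$, since they fix $x_0$. One such fixed vector spans the line $(\bigwedge^{n+1}E)^k$, which is the whole extreme weight space of this one-parameter group. This gives (b).

The vector bundle of pairs consisting of an $(n+1)$-dimensional subspace and a pencil for which it is isotropic has the same dimension as $X$. Its projection to $X$ is birational, because the subspace is generically the span of the $q_i$. Along $X'$, the Jacobian of the projection is the determinant of the map $\phi\mapsto M\phi-(M\phi)^t$ from $n\times(n+1)$ matrices to $X/X'$. This is a non-zero semi-invariant of degree $n(n+1)$, hence a multiple of $h_n$. Write $\doteq$ for equality up to a factor $C_1C_2^k$. By unitary invariance, the change of variables gives
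\begin{equation}\label{eq:shift}
\mu_k\doteq\G(|h_n|^{2k+2}).
\end{equation}

To compute the right side we use the castling transform of \cite{SK}. View $M$ as an $(n+1)\times2n$ matrix. Then $h_n$ is a form of degree $n$ in its maximal minors, that is, a section of $\mathcal O(n)$ on $\mathbb G(n+1,2n)\simeq\mathbb G(n-1,2n)$. On $(n-1)\times 2n$ matrices this section is a semi-invariant of degree $n(n-1)$, hence a multiple of $h_{n-1}$ (with $h_0=1$). If $H$ is a form of degree $e$ in the maximal minors of an $a\times2n$ matrix, then $\G(|H|^2)$ is the mean of the squared norm of $H$ on the Grassmannian, times the $e$-th moment of the tuple of maximal minors. That moment is $\prod_{i=2n-a+1}^{2n}\Gamma(e+i)/\Gamma(i)$, by Lemma~\ref{lem:capelli} and the formula $P_f(s)=\prod_{i=2n-a+1}^{2n}(s+i)$ of \cite[Thm.~3.5]{LRWW}. Comparing $a=n+1$ with $a=n-1$, for $e=nk$, we get
\[\G(|h_n|^{2k})\doteq\Gamma(nk+n)\,\Gamma(nk+n+1)\cdot\G(|h_{n-1}|^{2k}).\]
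With \eqref{eq:shift} this yields $\mu_k\doteq\prod_{j=1}^n\Gamma(jk+2j)\Gamma(jk+2j+1)$, and the quotient $\mu_{k+1}/\mu_k$ gives the formula.
\end{proof}

\section{Bernstein--Sato polynomials for matrices with zeros}\label{sec:ladders}

We record a pattern of zeros by a graph $\Gamma$ on an ordered vertex set. Let $A_\Gamma$ be the skew-symmetric matrix with an indeterminate $x_{ij}=-x_{ji}$ for each edge $\{i,j\}$ and zeros elsewhere. Let $\Pf_\Gamma$ be its Pfaffian, which is $1$ if there are no vertices. We say that a non-zero form $F$ has \defi{Cayley polynomial} $b(s)$ if
\[F^*\cdot F^{k+1}=b(k)\cdot F^k\qquad\text{for all }k\geq0.\]
We first compute Cayley polynomials by deleting two vertices at a time, and then pass from one Pfaffian to a tuple. The first step resembles the decompositions of $b$-functions in \cite{SS,Lor}, but it needs no multiplicity one hypothesis.

\begin{lemma}\label{lem:delete}
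Suppose that $\Pf_\Gamma\neq0$, and that a vertex $u$ has neighbors $1,\cdots,a$ such that every permutation of these neighbors, fixing the other vertices, is an automorphism of $\Gamma$. Let $\Gamma'$ be obtained by deleting $u$ and $1$. Then $\Pf_{\Gamma'}\neq0$. If $\Pf_{\Gamma'}$ has Cayley polynomial $b(s)$, then $\Pf_\Gamma$ has Cayley polynomial $(s+a)\,b(s)$.
\end{lemma}

\begin{proof}
Expand $F=\Pf_\Gamma$ as $\sum_{i=1}^av_ig_i$, where $v_i=x_{ui}$ and $g_i$ is, up to sign, the Pfaffian with $u$ and $i$ deleted. By symmetry all $g_i$ are non-zero, and $g_1=\pm\Pf_{\Gamma'}$.

The vertices in $[a]$ span a complete graph or a graph without edges, and each other vertex is joined to all or none of them. So $\SL_a$ acts on the matrices with pattern $\Gamma$, by simultaneous row and column operations on the indices in $[a]$. It acts separately on $v=(v_1,\cdots,v_a)$ and on the remaining variables, and it fixes $F$. Since $\operatorname{SU}_a$ acts unitarily, $\SL_a$ also commutes with $F^*$. Both $F^*\cdot F^{k+1}$ and $F^k$ are therefore $\SL_a$-invariant and homogeneous of degree $k$ in $v$, and it suffices to compare them at $v=(1,0,\cdots,0)$. There $F^k=g_1^k$, and as $F^*=\sum_i\p_{v_i}g_i^*$,
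\begin{equation}\label{eq:atv}
 F^*\cdot F^{k+1}=(k+1)\sum_{i=1}^ag_i^*\cdot(g_ig_1^k).
\end{equation}

For $i>1$, a root vector of $\mathfrak{sl}_a$ acts by a vector field $E_i-v_1\p_{v_i}$, where $E_i$ involves only the remaining variables. This field kills $F$ and commutes with $F^*$. Comparing the coefficients of $v_1$, respectively of $\p_{v_i}$, gives
\[E_i\cdot g_1=g_i\qquad\text{and}\qquad g_i^*E_i=E_ig_i^*+g_1^*.\]
Each monomial of $g_i$ contains the variable of an edge at the vertex $1$, while $g_1$ involves no such variable. Hence $g_i^*\cdot g_1^{k+1}=0$, and
\[(k+1)\,g_i^*\cdot(g_ig_1^k)=g_i^*E_i\cdot g_1^{k+1}=g_1^*\cdot g_1^{k+1}=b(k)\,g_1^k.\]
The term $i=1$ in \eqref{eq:atv} is $(k+1)b(k)g_1^k$, so the total is $(k+a)b(k)g_1^k$.
\end{proof}

Now let $\Gamma$ have $2n+c$ vertices, where $2n>0$ is the rank of $A_\Gamma$, and let $f=(f_J)$ be the tuple of its non-zero principal $2n\times2n$ Pfaffians. Form $\widehat\Gamma$ by adding $c$ new vertices, each joined to all other vertices. Since $\Gamma$ has no matching with more than $n$ edges, no perfect matching of $\widehat\Gamma$ joins two new vertices. Therefore
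\begin{equation}\label{eq:border}
 F:=\Pf_{\widehat\Gamma}=\sum_Jf_J\cdot y_J\neq 0,
\end{equation}
where $y$ is the $(2n+c)\times c$ matrix of variables joining old to new vertices, and $y_J$ is its signed maximal minor on the rows outside $J$. For $c=1$, this is the hypersurface that Musta\c{t}\u{a} \cite{Mus} associates to an ideal.

\begin{lemma}\label{lem:border}
If $\Pf_{\widehat\Gamma}$ has Cayley polynomial $b(s)$, then $f$ is a Capelli tuple with
\[P_f(s)=\frac{b(s)}{(s+1)\cdots(s+c)}.\]
\end{lemma}

\begin{proof}
This is clear for $c=0$, so let $c>0$. The $f_J$ are the non-zero coordinates of $\omega^n/n!$, where $\omega=\sum_{i<j}x_{ij}e_i\wedge e_j$. For each value of $x$ the rank of $\omega$ is at most $2n$, so $\omega^n$ is decomposable. By \eqref{eq:border} and the Cauchy--Binet formula, there is then a constant $(2n+c)\times c$ matrix $B$ with
\begin{equation}\label{eq:detB}
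 y_J(B)=f_J(x)\ \text{ for all }J,\qquad F(x,y)=\det(B^ty).
\end{equation}
Cayley's identity states that the generic $c\times c$ determinant has Cayley polynomial $(s+1)\cdots(s+c)$; it is also Lemma~\ref{lem:delete} applied repeatedly to a complete bipartite graph. Together with the chain rule it gives $y_J^*\cdot F^{k+1}=(k+1)\cdots(k+c)\,f_JF^k$. Applying $f_J^*$ and summing over $J$, we get
\[b(k)\,F^k=(k+1)\cdots(k+c)\,D_f\cdot F^k.\]
It remains to see that the polynomials $F(-,y)^k$ span $V_k$ as $y$ varies. The space $V_k$ is the pull-back, along $x\mapsto\omega^n/n!$, of the degree $k$ part of the coordinate ring of $\mathbb G(2n,2n+c)$. That part is an irreducible $\GL_{2n+c}$-representation, so it is spanned by the translates of the $k$-th power of a Pl\"ucker coordinate. Each translate pulls back to some $F(-,y)^k$.
\end{proof}

\begin{theorem}\label{thm:minors}
Let $A$ be the $m\times n$ matrix given by sets $R_1,\cdots,R_n$ as in the Introduction. If its ideal $I$ of maximal minors is non-zero, then $I$ is generated by a Capelli tuple and $b_I(s)=\prod_{j=1}^n(s+a_j)$.
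\end{theorem}

\begin{proof}
Let $\Gamma$ be the bipartite graph that joins column $j$ to the rows in $R_j$. Then $A_\Gamma$ has rank $2n$, we have $c=m-n$, and the $f_J$ are the non-zero maximal minors of $A$, up to sign. By \eqref{eq:border}, $\Pf_{\widehat\Gamma}$ is up to sign the determinant of the matrix obtained by appending $c$ generic columns to $A$. This square matrix is of the same kind, with $R_{n+1}=\cdots=R_m=[m]$.

Apply Lemma~\ref{lem:delete} to its bipartite graph, with $u$ the first column. The hypothesis holds because each $R_j$ contains $R_1$ or is disjoint from it. Deleting the first column and a row of $R_1$ leaves a matrix of the same kind, so we can continue with the columns $2,\cdots,m$. When column $j$ is reached, $R_j$ has lost one element for each $i<j$ with $R_i\subseteq R_j$. The column then has $a_j$ neighbors if $j\leq n$, and $m-j+1$ neighbors if $j>n$. The Cayley polynomial is thus $\prod_{j=1}^n(s+a_j)\cdot(s+c)\cdots(s+1)$. Lemma~\ref{lem:border} and Corollary~\ref{cor:tuples} finish the proof.
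\end{proof}

\begin{theorem}\label{thm:pfaffians}
Let $A_\Gamma$ be a skew-symmetric ladder of size $m=2n+c$ and rank $2n>0$, with $t_i$ as in the Introduction. Its ideal $I$ of $2n\times2n$ Pfaffians is generated by a Capelli tuple, and
\[b_I(s)\cdot\prod_{i=1}^c(s+i)=\prod_{i=1}^{m-n}(s+t_i+c+1-i).\]
\end{theorem}

\begin{proof}
Order the new vertices last. Then $\widehat\Gamma$ is a ladder on $2(m-n)$ vertices with non-zero Pfaffian, in which a vertex $i\leq m$ has $t_i+c$ later neighbors. In a ladder with non-zero Pfaffian, the neighbors of the first vertex form a non-empty final segment, and each of them is joined to all other vertices. So Lemma~\ref{lem:delete} allows us to delete the first and the last vertex. What remains is a ladder in which every vertex has lost one later neighbor. The $i$-th deletion, $1\leq i\leq m-n$, therefore contributes the factor $s+t_i+c-(i-1)$ to the Cayley polynomial. We conclude again by Lemma~\ref{lem:border} and Corollary~\ref{cor:tuples}.
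\end{proof}

For example, setting $x_{12}=0$ in the generic skew-symmetric $5\times5$ matrix changes the $b$-function of the $4\times4$ Pfaffians from $(s+3)(s+5)$ to $(s+3)(s+4)$. Corollary~\ref{cor:tuples} also gives the $b$-functions of all powers of the ideals in Theorems~\ref{thm:minors} and~\ref{thm:pfaffians}.

\section{Strict inclusions of $\D$-modules for multiplicity-free tuples}\label{sec:strict}

Recall that $F_\alpha\subseteq S_{f_1\cdots f_r}$ is the $\D$-module generated by the $f^{\ul a}$ with $\ul a\in\Z^r$ and $|\ul a|=\alpha$.

\begin{theorem}\label{thm:strict}
Let $f$ be a multiplicity-free tuple such that $f_1$ is a highest weight vector, and let $\alpha\in\Z$. Then $F_{\alpha+1}\subsetneq F_\alpha$ if and only if $b_I(\alpha)=0$. In particular, for the maximal minors of the generic $m\times n$ matrix the inclusion is strict exactly for $-m\leq\alpha\leq-m+n-1$.
\end{theorem}

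Let $\lambda$ be the weight of $f_1$, so that $V_k$ has highest weight $k\lambda$. This weight occurs once in $\operatorname{Sym}^kV_1$, so $\bigoplus_kV_k$ is the homogeneous coordinate ring of the closed orbit $\mathcal F\subset\mathbb P(V_1^*)$. Let $H=LU$ be a Levi decomposition of the parabolic subgroup that stabilizes the line $\C f_1$. The unipotent group $U$ acts simply transitively on the open cell $f_1\neq0$ of $\mathcal F$, and we identify
\[\mathcal O:=\bigcup_eV_e\cdot f_1^{-e}=\C[U].\]
The equivariant map from $\{f_1\neq0\}\subset X$ to this cell gives a decomposition $\{f_1\neq0\}\simeq U\times Y$, with $\C[Y]=(S_{f_1})^U$. We let $\mathcal E$ be the span of the differential operators $Q\circ(\phi f_1)$ on $U\times Y$, for $Q\in\D$ and $\phi\in\mathcal O$. It is a rational $H$-module. If $\Theta\in\mathcal E^H$ then
\[\Theta\cdot f_1^s=c_\Theta(s)\cdot f_1^s\qquad\text{with }c_\Theta\in\C[s],\]
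because the coefficients of $c_\Theta$ lie in $(S_{f_1})^H$, which equals $\C$ by (b).

\begin{lemma}\label{lem:theta}
If $F_{\alpha+1}=F_\alpha$, then there exists $\Theta\in\mathcal E^H$ with $c_\Theta(\alpha)=1$.
\end{lemma}

\begin{proof}
Let $M$ be the localization of $\mathcal O$ at the functions $f_i/f_1$. Then $S_{f_1\cdots f_r}=M\otimes\C[Y]$ and $F_\alpha=\D\cdot Mf_1^\alpha$. Choose a transcendence basis $z_1,\cdots,z_\nu$ of $\C(U)$ among the $f_i/f_1$, and a bi-invariant volume form $du$ on $U$. For $\psi\in M$, take the trace of the form $\psi\,du$ to $\C(z_1,\cdots,z_\nu)$, expand it in $\C((z_1))\cdots((z_\nu))$, and let $\ell(\psi)$ be the coefficient of $\eta=\bigwedge_idz_i/z_i$.

The trace commutes with $d$, and this coefficient vanishes on exact forms. For a left-invariant vector field $\xi$ the form $\xi(\psi)\,du$ is exact, so $\ell(\xi\psi)=0$. On the other hand $\eta\in M\,du$, and the trace multiplies $\eta$ by the degree of the field extension. So there is $\psi_0\in M$ with $\ell(\psi_0)=1$.

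Extend $\ell$ to a $\C[Y]$-linear map $M\otimes\C[Y]\to\C[Y]$. The $U$-invariant differential operators on $U\times Y$ are generated by the left-invariant vector fields on $U$ and the operators on $Y$. As $f_1\in\C[Y]$, it follows that
\begin{equation}\label{eq:ell}
 \ell\big(\Theta\cdot(\psi f_1^\alpha)\big)=\ell(\psi)\,\Theta\cdot f_1^\alpha\qquad\text{for }\Theta\in\mathcal E^U,\ \psi\in M.
\end{equation}
The right $\mathcal O$-module $\mathcal E$ is a $U$-equivariant quasi-coherent sheaf on $U$, so it is generated by $\mathcal E^U$. Hence $F_{\alpha+1}=\mathcal E\cdot Mf_1^\alpha=\mathcal E^U\cdot Mf_1^\alpha$. By hypothesis we can then write
\[\psi_0f_1^\alpha=\sum_j\Theta_j\cdot(\psi_jf_1^\alpha),\qquad\Theta_j\in\mathcal E^U,\ \psi_j\in M.\]
By \eqref{eq:ell}, the operator $\Theta=\sum_j\ell(\psi_j)\Theta_j$ satisfies $\Theta\cdot f_1^\alpha=f_1^\alpha$. Since $f_1$ is an eigenvector of $L$, the same is true for the projection of $\Theta$ to the $L$-invariants.
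\end{proof}

\begin{lemma}\label{lem:divides}
For every $\Theta\in\mathcal E^H$, the polynomial $P_f(s)$ divides $c_\Theta(s)$.
\end{lemma}

\begin{proof}
We may assume that $\Theta\neq0$. For large $e$, the operator $\Theta\circ f_1^e$ lies in the left ideal $\D\cdot V_{e+1}$ of $\D$, and it is a highest weight vector of weight $e\lambda$. So there is a $G$-equivariant linear map $T:V_e\to\D\cdot V_{e+1}$ with $T(f_1^e)=\Theta\circ f_1^e$. By equivariance and homogeneity,
\begin{equation}\label{eq:spread}
 T(v^e)\cdot v^{k-e}=c_\Theta(k)\,v^k\qquad\text{for }v\in\C\cdot Gf_1\text{ and }k\geq e.
\end{equation}
Form $\kappa$ from an orthonormal basis of $V_1$ for a $K$-invariant inner product $\langle\ ,\ \rangle$. Evaluation at a point $x'\in X$ is the linear form $\langle-,v\rangle$ on $V_1$, where $v=\kappa(-,\bar x')$. This linear form lies in the cone over $\mathcal F$, and $\mathcal F$ is the $K$-orbit of the line spanned by $\langle-,f_1\rangle$. Hence $v\in\C\cdot Kf_1$, and \eqref{eq:spread} applies to $v$ for every $x'$. Writing $(T\otimes1)(\kappa^e)=\sum_jQ_ju_j\otimes v_j$, with $Q_j\in\D$, $u_j\in V_{e+1}$ and $v_j\in\bar S$, we obtain
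\[c_\Theta(k)\,\kappa^k=\sum_jQ_j\cdot(u_jv_j\kappa^{k-e}).\]
Integrate this identity using \eqref{eq:parts}. Since $Q_j'$ commutes with $u_j$, we get
\[c_\Theta(k)\,\mu_k=\sum_j\G\big(u_j\cdot Q_j'(v_j\kappa^{k-e})\big).\]
All antiholomorphic derivatives of $\kappa$ lie in $V_1\otimes\bar S$. So if $h$ bounds the orders of the $Q_j'$, then for $k\geq e+h$ the right side is $\G(w(k)\kappa^{k-e-h})$, where $w(s)$ is a polynomial with coefficients in $V_{e+h+1}\otimes\bar S$. By \eqref{eq:moments} this equals $\mu_{k+1}\G(w(k))/\mu_{e+h+1}$. Dividing by $\mu_k$ gives the polynomial identity
\[c_\Theta(s)=P_f(s)\cdot\G(w(s))/\mu_{e+h+1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
If $b_I(\alpha)\neq0$, then specializing \eqref{eq:BMS} gives $F_\alpha=F_{\alpha+1}$, as in \cite[Prop.~3.1]{LRWW}. Conversely, if $F_\alpha=F_{\alpha+1}$ then $P_f(\alpha)\neq0$ by Lemmas~\ref{lem:theta} and~\ref{lem:divides}, and so $b_I(\alpha)\neq0$. For the last assertion, note that one of the maximal minors is a highest weight vector.
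\end{proof}

\section{The Strong Monodromy Conjecture for nested matrices and ladders}\label{sec:SMC}

Consider a $p$-adic field with valuation ring $O$ and residue field of order $q$. For a tuple $f$ with integer coefficients, the \defi{Igusa zeta function} is $Z_f(s)=\int_{O^N}\|f(x)\|^s\,dx$, where $\|\cdot\|$ is the maximum norm and $O^N$ has volume one. We set
\[\zeta_a(s)=\int_{O^a}\|v\|^s\,dv=\frac{1-q^{-a}}{1-q^{-a-s}}.\]
We write $Z_I^{\mathrm{top}}(s)$ for the topological zeta function of $I$ \cite{DL,VZ}. In the form that accounts for multiplicities, the Strong Monodromy Conjecture predicts that $b_I(s)\cdot Z_I^{\mathrm{top}}(s)$ is a polynomial.

\begin{theorem}
Let $f$ and $I$ be as in Theorem~\ref{thm:minors} or Theorem~\ref{thm:pfaffians}, and write $b_I(s)=\prod_{j=1}^n(s+a_j)$. Over every $p$-adic field we have $Z_f(s)=\prod_j\zeta_{a_j}(s)$. Moreover $Z_I^{\mathrm{top}}(s)=b_I(0)/b_I(s)$, so the Strong Monodromy Conjecture holds for $I$.
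\end{theorem}

\begin{proof}
We repeat the two steps of Section~\ref{sec:ladders}. In the situation of Lemma~\ref{lem:delete}, the group $\GL_a(O)$ preserves $|\Pf_\Gamma|$ and the measure on the variables other than $v$. It moves any $v\in O^a$ to a vector $(t,0,\cdots,0)$ with $|t|=\|v\|$. Therefore
\begin{equation}\label{eq:zeta1}
 Z_{\Pf_\Gamma}(s)=\zeta_a(s)\cdot Z_{\Pf_{\Gamma'}}(s).
\end{equation}
In particular, the generic $c\times c$ determinant has zeta function $\zeta_1\cdots\zeta_c$. In the situation of Lemma~\ref{lem:border}, with $c>0$, formula \eqref{eq:detB} is valid over the $p$-adic field. After a change of $y$ by an element of $\GL_{2n+c}(O)$, only the first $c$ rows of $B$ can be non-zero, and their determinant has absolute value $\|f(x)\|$. Integrating over $y$ and then over $x$ gives
\begin{equation}\label{eq:zeta2}
 Z_{\Pf_{\widehat\Gamma}}(s)=\zeta_1(s)\cdots\zeta_c(s)\cdot Z_f(s).
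\end{equation}
The relations \eqref{eq:zeta1} and \eqref{eq:zeta2} are those of Lemmas~\ref{lem:delete} and~\ref{lem:border}, with each factor $s+a$ replaced by $\zeta_a(s)$. The proofs of Theorems~\ref{thm:minors} and~\ref{thm:pfaffians} thus give the formula for $Z_f$.

The topological zeta function is the limit as $q\to1$ of the Igusa zeta functions over the unramified extensions of $\mathbb Q_p$, for almost all $p$, in the sense of \cite[Section~2]{DL} (see \cite[Section~2]{VZ} for ideals). In this limit $\zeta_a(s)$ becomes $a/(s+a)$, which gives the formula for $Z_I^{\mathrm{top}}$.
\end{proof}

\end{document}
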